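\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sD}{\mathbb{D}}
\newcommand{\AD}{\mathbb{A}\circ\mathbb{D}}
\newcommand{\uu}{\mathbf{u}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Pure squarefree resolutions, one degree at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pure resolution, squarefree module, Alexander duality, Betti numbers}
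\subjclass[2020]{Primary: 13D02; Secondary: 13F55}

\begin{abstract}
Fl{\o}ystad proved that a balanced degree triplet, two of whose three sets are
intervals, always comes from a triplet of pure free squarefree complexes. We
give a short proof of this over any field, using linear algebra and the long
exact sequence of Tor. Starting from the Koszul complex, we remove the unwanted
degrees one by one, each time by taking the kernel of a map made from a
Vandermonde matrix. By a separate count of signs we show that every balanced
degree triplet determines the Betti numbers up to a common scalar. Fl{\o}ystad
had derived this from his existence conjecture.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent{\bf Pure resolutions} over $S=\kk[x_1,\ldots,x_n]$ have each term
generated in a single degree:
\[ S(-d_0)^{\beta_0} \leftarrow S(-d_1)^{\beta_1} \leftarrow \cdots
   \leftarrow S(-d_r)^{\beta_r}. \]
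M.~Boij and J.~S\"oderberg \cite{BS} conjectured that every sequence
$d_0<\cdots<d_r$ with $r\le n$ occurs for some Cohen--Macaulay module.
D.~Eisenbud, G.~Fl{\o}ystad and J.~Weyman \cite{EFW} proved this in
characteristic zero with Schur functors. Eisenbud and F.-O.~Schreyer \cite{ES}
proved it over any field, by pushing forward a Koszul complex from a product of
projective spaces.

\medskip
\noindent{\bf Triplets of pure complexes} were introduced by Fl{\o}ystad
\cite{F1}. Complexes of free squarefree modules admit two dualities, the
standard duality $\sD$ and Alexander duality $\sA$. One has a triplet of pure
complexes when
\[ F_\bullet, \qquad \AD(F_\bullet), \qquad (\AD)^2(F_\bullet) \]
are all pure. Their sets of degrees $(A,B,C)$ then satisfy a numerical
condition, called being balanced. Conjecture 2.11 of \cite{F1} says that for
each balanced $(A,B,C)$
\begin{itemize}
\item[a.] there is a triplet of pure complexes with these degrees, and
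\item[b.] its Betti numbers are unique up to a common scalar.
\end{itemize}

\medskip
\noindent{\bf Construction of triplets.} The main theorem of that paper,
\cite[Thm.~4.8]{F1}, is part a.\ when $B$ and $C$ are intervals. It amounts to
finding, for each nonempty $A\subseteq[0,n]$, a \emph{squarefree}
Cohen--Macaulay module with a pure resolution whose degrees are $A$. The proof
starts from the tensor complexes of C.~Berkesch Zamaere, D.~Erman, M.~Kummini
and S.~Sam \cite{BEKS}, which are resolutions by a computation of sheaf
cohomology. It specializes them along a general torus equivariant map, and
bounds the dimensions of certain degeneracy loci to see that they stay exact.
The sequel \cite{F2} extends this procedure to complexes of coherent sheaves,
using Tate resolutions. Here we prove the theorem directly, see
Theorem~\ref{ThmMain}.

\medskip
\noindent{\bf The main idea} is that one degree may be removed from a pure
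squarefree resolution by taking one kernel. Let $M$ be the module resolved, and
let $M^{(i)}$ be the module obtained from the part of $M$ not involving $x_i$
by letting $x_i$ act freely. To remove the degree $d$, choose $n$ vectors in
general position in $\kk^{n-d}$. They give a map
\[ \bigoplus_{i=1}^n M^{(i)} \longrightarrow M\otimes_\kk \kk^{n-d}. \]
On Tor this map is surjective in degrees below $d$, bijective in degree $d$,
and injective in degrees above $d$. So the kernel has a pure resolution in
which $d$ is missing. Since the Koszul complex has all the degrees
$0,1,\ldots,n$, we reach every $A$ in this way.

The plan of removing terms from a Koszul complex is that of Eisenbud and
Schreyer, and our step is modelled on their push-forward in the case of a
projective line, see Remark~\ref{RemES}. The proof, however, involves no
sheaves and does not presuppose the existence of pure resolutions. Besides the
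first properties of squarefree modules it needs only textbook commutative
algebra.

\medskip
\noindent{\bf Uniqueness of Betti numbers.} The other theorem of that paper,
\cite[Thm.~3.9]{F1}, says that if part a.\ holds for all balanced degree
triplets, then so does part b. We prove part b.\ without this hypothesis,
Theorem~\ref{ThmUnique}. Part a.\ for general $B$ and $C$ is not settled here.

\medskip
\noindent{\bf Stanley--Reisner ideals} with pure resolutions are much more
constrained than squarefree modules. They were studied by W.~Bruns and T.~Hibi
\cite{BH}. More recently D.~Carey and M.~Katzman \cite{CK} showed that their
resolutions realize every sequence of differences $d_i-d_{i-1}$. In that
result one does not prescribe $d_0$ or $n$, or require the Cohen--Macaulay
property.

\medskip
\noindent{\bf Organization of article.} Section~\ref{SecDual} recalls the two
dualities and computes the Betti numbers of $\AD(F_\bullet)$.
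Section~\ref{SecTriplet} shows how a Cohen--Macaulay module with a pure
resolution gives a triplet. Section~\ref{SecCon} contains the construction and
completes the proof of the main theorem. Section~\ref{SecUnique}, on
uniqueness, is independent of the construction.

\section{Squarefree complexes and their duals}
\label{SecDual}

We fix notation and prove the one formula we need for the functor $\AD$.
Everything in this section is known.

\subsection{Squarefree modules}
Let $\kk$ be any field and give $S$ its $\NN^n$-grading. We identify a subset
$R$ of $[n]=\{1,\ldots,n\}$ with its characteristic vector, and write $R^c$
for its complement. A finitely generated $\NN^n$-graded module $M$ is
\emph{squarefree}, K.~Yanagawa \cite{Y1}, if multiplication
$x_i\colon M_\uu\to M_{\uu+\epsilon_i}$ is bijective whenever $u_i\ge1$. Here
$\epsilon_i$ is the $i$'th unit vector. Kernels and cokernels of maps of
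squarefree modules are squarefree. The Hilbert series of $M$ is
$\sum_R \dim_\kk M_R\cdot(t/(1-t))^{|R|}$, so the Krull dimension is
\begin{equation}\label{EqDim}
 \dim M=\max\{\,|R| : M_R\ne0\,\}.
\end{equation}

A \emph{free squarefree complex} $F_\bullet$ is a bounded complex of
$\NN^n$-graded modules whose terms are finite sums of modules $S(-R)$ with
$R\subseteq[n]$. We write $\beta_{p,R}(F_\bullet)$ for the number of summands
$S(-R)$ in $F_p$. The minimal free resolution of a squarefree module, or of a
bounded complex of such modules, is a free squarefree complex
\cite[Sec.~2]{Y2}.

\subsection{The functor $\AD$}
The standard dual of $F_\bullet$ is
$\sD(F_\bullet)=\Hom_S(F_\bullet,S(-[n]))$. The Alexander dual $\bA(M)$ of a
squarefree module, due to E.~Miller \cite{Mi} and T.~R\"omer \cite{Ro}, is the
squarefree module with $\bA(M)_R=\Hom_\kk(M_{R^c},\kk)$, whose multiplication
maps are the transposes of those of $M$. The functor $\bA$ is contravariant
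and exact. We let $\sA(F_\bullet)$ be the minimal free resolution of the
complex $\bA(F_\bullet)$.

The following is a form of \cite[Cor.~3.6]{Y2}.

\begin{lemma}\label{LemAD}
For a free squarefree complex $F_\bullet$ we have
\[ \beta_{p+|R|,\,R}\bigl(\AD(F_\bullet)\bigr)=\dim_\kk H_p(F_\bullet)_{R^c}. \]
\end{lemma}

\begin{proof}
Put $X_\bullet=\bA(\sD(F_\bullet))$. By the definitions, a summand $S(-T)$ of
$F_p$ becomes a summand $\kk[T]=S/(x_i: i\notin T)$ of $X_p$. A component
$S(-T)\to S(-U)$ of the differential, which is a scalar times a monomial,
becomes the same scalar times the projection $\kk[T]\to\kk[U]$.

The module $\kk[T]$ is resolved by the Koszul complex on the $x_i$ with
$i\notin T$. Hence $\Tor_q^S(\kk[T],\kk)_R$ is $\kk$ if $q=|R|$ and
$T\subseteq R^c$, and is zero otherwise. The projections lift to inclusions of
Koszul complexes, so they induce the identity between these copies of $\kk$.
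Thus applying $\Tor_q^S(-,\kk)_R$ to each term of $X_\bullet$ gives zero for
$q\ne|R|$, and gives the complex $(F_\bullet)_{R^c}$ for $q=|R|$.

Let $K_\bullet$ be the Koszul resolution of $\kk$. It follows that the total
complex $(X_\bullet\otimes_S K_\bullet)_R$ has homology $H_p(F_\bullet)_{R^c}$
in position $p+|R|$. This total complex also computes the Betti numbers, in
degree $R$, of the minimal free resolution of $X_\bullet$.
\end{proof}

\section{Triplets of pure complexes}
\label{SecTriplet}

We recall the definitions of \cite{F1} and reduce the main theorem to a
statement about modules.

\subsection{Degree triplets}
A free squarefree complex is \emph{pure} if, in the grading by total degree,
it has the form
\[ S(-d_0)^{\beta_0} \leftarrow S(-d_1)^{\beta_1} \leftarrow \cdots
   \leftarrow S(-d_r)^{\beta_r}, \qquad d_0<\cdots<d_r, \quad \beta_p>0, \]
starting in some homological position. The $d_p$ are its \emph{degrees}. If
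$F_\bullet$, $\AD(F_\bullet)$ and $(\AD)^2(F_\bullet)$ are pure, they form a
\emph{triplet of pure complexes}, and their sets of degrees $(A,B,C)$ form its
\emph{degree triplet}.

A \emph{gap} of a finite set of integers $D$ is an element of
$[\min D,\max D]\setminus D$. We write $\overline D=\{n-d: d\in D\}$.

\begin{definition}[{\cite[Def.~2.9]{F1}}]\label{DefBal}
A triplet $(A,B,C)$ of nonempty subsets of $[0,n]$ is \emph{balanced of type
$n$} if the following hold for some integers $a,b,c$.
\begin{itemize}
\item[1.] $\min A=\min\overline B=c$, \ $\min B=\min\overline C=a$, \ and \
$\min C=\min\overline A=b$.
\item[2.] $n=a+b+c+e$, where $e$ is the total number of gaps of $A$, $B$ and
$C$.
\item[3.] $|[c,v]\cap A|>|[c,v]\setminus\overline B|$ for $c\le v\le n$, and
likewise with $(c,A,B)$ replaced by $(a,B,C)$ and by $(b,C,A)$.
\end{itemize}
\end{definition}

\subsection{Triplets from Cohen--Macaulay modules}
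The next statement is also implicit in \cite{Y2} and \cite{F1}.

\begin{lemma}\label{LemCM}
Let $M$ be a Cohen--Macaulay squarefree module whose minimal free resolution
$F_\bullet$ is pure with degrees $d_0<\cdots<d_r$. Then $\AD(F_\bullet)$ and
$(\AD)^2(F_\bullet)$ are pure, with sets of degrees $[r,n-d_0]$ and
$[n-d_r,n-r]$ respectively.
\end{lemma}

\begin{proof}
By the Auslander--Buchsbaum formula $\dim M=n-r$. As $M$ is generated in degree
$d_0$, we have $M_R=\sum_{i\in R}x_iM_{R\setminus\{i\}}$ when $|R|>d_0$. So by
\eqref{EqDim} the numbers $|R|$ with $M_R\ne0$ form exactly the interval
$[d_0,n-r]$. By Lemma~\ref{LemAD} the term of $\AD(F_\bullet)$ in position $q$
is generated in degree $q$, and it is nonzero precisely for $q\in[r,n-d_0]$.

Since $M$ is Cohen--Macaulay, $\sD(F_\bullet)$ is a translate of the minimal
resolution of the Cohen--Macaulay module $N=\Ext^r_S(M,S(-[n]))$. Its degrees
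are $n-d_r<\cdots<n-d_0$. So, as above, the numbers $|R|$ with $N_R\ne0$ form
the interval $[n-d_r,n-r]$. Since $\bA$ is exact, the only homology module of
$\AD(F_\bullet)$ is $\bA(N)$, and $\dim_\kk\bA(N)_{R^c}=\dim_\kk N_R$. Now
apply Lemma~\ref{LemAD} to $\AD(F_\bullet)$.
\end{proof}

\section{Construction of triplets by removing one degree at a time}
\label{SecCon}

In this section we construct the modules to which Lemma~\ref{LemCM} will be
applied. We abbreviate $\Tor_p^S(-,\kk)$ to $\Tor_p(-)$.

\subsection{Letting one variable act freely}
Let $M$ be a squarefree module and $i\in[n]$. The sum of the $M_\uu$ with
$u_i=0$ is a module over the polynomial ring in the variables other than
$x_i$. Extending scalars to $S$ we get a squarefree module and a natural map
\[ M^{(i)}=\kk[x_i]\otimes_\kk\bigoplus_{u_i=0}M_\uu, \qquad
   \mu_i\colon M^{(i)}\to M, \]
where $\mu_i$ is multiplication.

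\begin{lemma}\label{LemFree}
Let $M$ be a squarefree module.
\begin{itemize}
\item[a.] $\dim M^{(i)}\le\dim M+1$.
\item[b.] If $i\in R$ then $\Tor_p(M^{(i)})_R=0$. If $i\notin R$ then $\mu_i$
induces an isomorphism $\Tor_p(M^{(i)})_R\to\Tor_p(M)_R$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a.\ follows from \eqref{EqDim}, since
$(M^{(i)})_R\cong M_{R\setminus\{i\}}$. The functor $M\mapsto M^{(i)}$ is
exact. It takes $S(-R)$ to zero if $i\in R$, and to itself if $i\notin R$.
Applying it to the minimal resolution of $M$, we see that the summands $S(-R)$
with $i\notin R$ form a subcomplex which is the minimal resolution of
$M^{(i)}$, and that its inclusion lifts $\mu_i$. This gives part b.
\end{proof}

\subsection{Removing a degree}

\begin{proposition}\label{ProRemove}
Assume that $\kk$ has at least $n$ elements. Let $M$ be a Cohen--Macaulay
squarefree module with a pure resolution with degrees $d_0<\cdots<d_r$, where
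$r\ge1$, and let $0\le q\le r$. Then there is a Cohen--Macaulay squarefree
module $M'$ with a pure resolution whose degrees are the $d_p$ with $p\ne q$.
\end{proposition}

\begin{proof}
Choose distinct $t_1,\ldots,t_n\in\kk$, and let $w_i$ be the vector
$(t_i^j)_{0\le j<n-d_q}$ in $W=\kk^{n-d_q}$. By the Vandermonde determinant,
any $n-d_q$ of the $w_i$ form a basis of $W$. So for each $R\subseteq[n]$ the
linear map
\[ \rho_R\colon\kk^{R^c}\to W, \qquad \epsilon_i\mapsto w_i, \]
is surjective if $|R|\le d_q$ and injective if $|R|\ge d_q$. It is bijective
only if $|R|=d_q$. Place $W$ in degree zero, and let $M'$ be the kernel of the
map of squarefree modules
\[ \phi\colon\bigoplus_{i=1}^n M^{(i)}\longrightarrow M\otimes_\kk W, \qquad
   (m_1,\ldots,m_n)\mapsto\sum_i\mu_i(m_i)\otimes w_i. \]

By Lemma~\ref{LemFree} and the purity of the resolution of $M$, the map
$\phi_p=\Tor_p(\phi)$ is the direct sum, over all $R$ with $|R|=d_p$, of the
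maps
\[ \mathrm{id}\otimes\rho_R\colon\ \Tor_p(M)_R\otimes_\kk\kk^{R^c}
   \longrightarrow\Tor_p(M)_R\otimes_\kk W. \]
Hence $\phi_p$ is surjective for $p\le q$ and injective for $p\ge q$, and for
$0\le p\le r$ it is bijective only when $p=q$. In particular $\phi_0$ is
surjective, so $\phi$ is surjective by Nakayama's lemma. The long exact
sequence of Tor now gives
\[ \Tor_p(M')\cong\begin{cases}\ker\phi_p, & p<q,\\
                               \coker\phi_{p+1}, & p\ge q.\end{cases} \]
This is nonzero and concentrated in degree $d_p$ for $0\le p<q$, nonzero and
concentrated in degree $d_{p+1}$ for $q\le p<r$, and zero for $p\ge r$. So the
resolution of $M'$ is pure with the stated degrees.

This resolution has length $r-1$, so $M'$ has depth $n-r+1$. On the other
hand $M'$ is a submodule of $\bigoplus_i M^{(i)}$, so
$\dim M'\le\dim M+1=n-r+1$ by Lemma~\ref{LemFree}. Thus $M'$ is
Cohen--Macaulay.
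\end{proof}

\begin{example}
Let $n=3$ and $M=\kk$, with degrees $0,1,2,3$. Then $M^{(i)}=\kk[x_i]$. To
remove the degree $1$ we take the kernel of
$\kk[x_1]\oplus\kk[x_2]\oplus\kk[x_3]\to\kk^2$. It is
$S/(x_1x_2,x_1x_3,x_2x_3)$, with resolution
\[ S\leftarrow S(-2)^3\leftarrow S(-3)^2. \]
If we go on to remove the degree $3$, then $W=0$ and we get
$\bigoplus_{j<k}S/(x_jx_k)$, with resolution $S^3\leftarrow S(-2)^3$.
\end{example}

\subsection{Existence of triplets}

\begin{theorem}\label{ThmMain}
Let $\kk$ be any field.
\begin{itemize}
\item[a.] Every nonempty $A\subseteq[0,n]$ is the set of degrees of a pure
resolution of a Cohen--Macaulay squarefree $S$-module.
\item[b.] Every balanced triplet $(A,B,C)$ of type $n$ in which $B$ and $C$
are intervals is the degree triplet of a triplet of pure free squarefree
complexes over $S$.
\end{itemize}
\end{theorem}

\begin{proof}
a. The module $\kk$ is squarefree and Cohen--Macaulay, and its Koszul
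resolution is pure with degrees $[0,n]$. If $\kk$ has at least $n$ elements,
remove the elements of $[0,n]\setminus A$ one by one using
Proposition~\ref{ProRemove}. Otherwise do this over a large enough finite
extension $K$ of $\kk$, and regard the result as an $S$-module. Since
$K\otimes_\kk S$ is a finite free $S$-module generated in degree zero, the
resolution stays pure with the same degrees. The dimension of the module does
not change, so it stays Cohen--Macaulay.

b. Let $F_\bullet$ be the resolution given by part a. It has $d_0=c$ and
$d_r=n-b$. All $e$ gaps of the triplet are gaps of $A$, so its length is
$r=n-b-c-e=a$. By Lemma~\ref{LemCM} the complexes $\AD(F_\bullet)$ and
$(\AD)^2(F_\bullet)$ are pure with degrees $[a,n-c]=B$ and $[b,n-a]=C$.
\end{proof}

\begin{remark}
Removing the degree $d$ multiplies the Betti number in each multidegree $R$ by
the distance from $|R|$ to $d$. So when $\kk$ has at least $n$ elements, our
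resolution has $\prod_{d\in[0,n]\setminus A}|d-d_p|$ generators in each
squarefree multidegree of size $d_p$. Hence
$\beta_p=n!/\prod_{j\ne p}|d_j-d_p|$.
\end{remark}

\begin{remark}\label{RemES}
The kernel and cokernel of $\rho_R$ may be identified with $H^0$ and $H^1$ of
$\mathcal O_{\mathbb P^1}(d_q-1-|R|)$. The vanishing of both for $|R|=d_q$ is
the mechanism by which Eisenbud and Schreyer \cite[Sec.~5]{ES} make terms of a
Koszul complex disappear. In the squarefree setting the modules $M^{(i)}$
allow one to use this mechanism without leaving the category of $S$-modules.
\end{remark}

\section{Uniqueness of the Betti numbers}
\label{SecUnique}

We encode the Betti numbers of a triplet in one real binary form, and bound
the number of coefficients of such a form that can vanish.

\subsection{The binary form of a triplet}
A form $g$ of degree $n$ in $\mathbb R[x,y,z]/(x+y+z)$ has three expansions
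\[ g=\sum_d\alpha_d\,x^dy^{n-d}=\sum_d\beta_d\,z^dx^{n-d}
    =\sum_d\gamma_d\,y^dz^{n-d}. \]
We call the sets of indices of the nonzero $\alpha_d$, $\beta_d$ and
$\gamma_d$ the three \emph{supports} of $g$. The following restates the linear
equations of \cite[Sec.~3.2]{F1}.

\begin{lemma}\label{LemForm}
For each triplet of pure complexes there is a form $g$ whose supports are the
three sets of degrees, and whose nonzero coefficients $\alpha_d$, $\beta_d$,
$\gamma_d$ are, up to sign, the Betti numbers of the three complexes.
\end{lemma}

\begin{proof}
For a free squarefree complex $F_\bullet$ put
\[ g_F(s,t)=\sum_{p,R}(-1)^{p+|R|}\beta_{p,R}(F_\bullet)\,s^{|R|}t^{n-|R|}. \]
If $F_\bullet$ is pure, the nonzero coefficients are its Betti numbers up to
sign. Let $G_\bullet=\AD(F_\bullet)$. By Lemma~\ref{LemAD}, taking the Euler
characteristic of each $(F_\bullet)_{R^c}$,
\begin{align*}
 g_G(s,t)&=\sum_{p,T}(-1)^p\beta_{p,T}(F_\bullet)
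           \sum_{R\subseteq T^c}s^{|R|}t^{n-|R|}\\
 &=\sum_{p,T}(-1)^p\beta_{p,T}(F_\bullet)\,t^{|T|}(s+t)^{n-|T|}
  =(-1)^ng_F(t,-s-t).
\end{align*}
With $E_\bullet=\AD(G_\bullet)$ this gives
$g_F(x,y)=(-1)^ng_G(z,x)=g_E(y,z)$, and we let $g$ be this form.
\end{proof}

\subsection{Counting vanishing coefficients}
For $g\ne0$ let $a(g)$, $b(g)$, $c(g)$ be the multiplicities of $z$, $y$, $x$,
respectively, as factors of $g$. The supports of $g$ satisfy condition 1.\ of
Definition~\ref{DefBal} with these three numbers. Let $e(g)$ be their total
number of gaps.

\begin{proposition}\label{ProCount}
Every nonzero real form $g$ of degree $n$ satisfies
\[ a(g)+b(g)+c(g)+e(g)\le n. \]
\end{proposition}

\begin{proof}
Let $D_1,D_2,D_3$ be the commuting derivations which take $(x,y,z)$ to
$(0,1,-1)$, $(-1,0,1)$ and $(1,-1,0)$. Their sum is zero. The points
$(i,j,k)\in\NN^3$ with $i+j+k=n$ form a triangular grid $\Delta$. At
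$(i,j,k)$ we write the real number $D_1^iD_2^jD_3^kg$. In the coordinates
$x,y$ we have $D_1=\partial_y$ and $D_2=-\partial_x$, so the side $k=0$
carries the $\alpha_d$, up to nonzero factors. By symmetry the other two sides
carry the $\beta_d$ and the $\gamma_d$. The grid has $\binom{n+1}{2}$
\emph{upward} unit triangles
$\{\uu+\epsilon_1,\uu+\epsilon_2,\uu+\epsilon_3\}$, on each of which the three
numbers add up to zero. The other $\binom n2$ unit triangles are
\emph{downward}.

\medskip
\noindent{\it The zeros.} For $\uu\in\NN^3$ with coordinate sum at most $n$,
let $\Delta_\uu$ be the subtriangle of points $\ge\uu$. It may be a single
point. A \emph{hole} is a maximal $\Delta_\uu$ carrying only zeros. A point
outside a hole $\Delta_\uu$ and adjacent to it lies in one of the rows
$\Delta_{\uu-\epsilon_l}\setminus\Delta_\uu$. Two consecutive points of this
row form an upward unit triangle with a point of the hole, so their numbers
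are negatives of each other. By maximality the row then contains no zero.
Hence the holes are the connected components of the set of zeros.

As $g\ne0$, no hole meets all three sides of $\Delta$. A hole meeting two
sides contains their common corner, and has $a(g)$, $b(g)$ or $c(g)$ points on
each of them, according to the corner. The boundary points of $\Delta$ lying
in the other holes correspond to the $e(g)$ gaps.

\medskip
\noindent{\it A colouring.} Colour each nonzero point by its sign. In each
hole choose a side, and colour the rows parallel to it alternately $+$ and
$-$. For a hole meeting the boundary, we make these choices as follows. Take
the rows parallel to a side $L$ of $\Delta$ which the hole meets, say in $m$
points. Since $L$ is not entirely zero, some nonzero point of $L$ is adjacent
to these $m$ points, and we give them its colour. This makes $m$ edges of $L$
monochromatic, and different holes give different edges. So at least
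$a(g)+b(g)+c(g)+e(g)$ boundary edges are monochromatic.

\medskip
\noindent{\it The count.} Each upward unit triangle has both colours. Indeed,
either its numbers include a positive and a negative one, or it lies in a hole
and meets two consecutive rows. So it has exactly one monochromatic edge.
Every edge belongs to exactly one upward unit triangle, and so there are
$\binom{n+1}2$ monochromatic edges in all. The downward unit triangles have no
edges in common and none on the boundary, and each of them has a monochromatic
edge. This leaves at most $\binom{n+1}2-\binom n2=n$ for the boundary.
\end{proof}

\begin{remark}
For two expansions instead of three, bounds of this kind come from P\'olya's
theorem on two-point Birkhoff interpolation \cite{Po}, see also \cite{GK}. The
array in the proof is de Casteljau's scheme up to signs, and counting sign
changes in such arrays is a familiar device, used for instance in \cite{DKR}.
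\end{remark}

\subsection{The uniqueness theorem}

\begin{theorem}\label{ThmUnique}
Let $(A,B,C)$ be balanced of type $n$. Any two triplets of pure free
squarefree complexes with this degree triplet have the same Betti numbers, up
to a common scalar.
\end{theorem}

\begin{proof}
Let $V$ be the vector space of forms of degree $n$ whose supports are
contained in $A$, $B$ and $C$ respectively. By Lemma~\ref{LemForm} it is
enough to show that $\dim V\le1$. We do this by showing that $\alpha_c\ne0$
for every nonzero $g\in V$.

Write $a',b',c',e'$ for $a(g),b(g),c(g),e(g)$, so that $a'\ge a$, $b'\ge b$
and $c'\ge c$. A gap of $A$, $B$ or $C$ is also a gap of the corresponding
support of $g$, unless it lies beyond one end of this support. The gaps lost
in this way at the corner $c$ correspond to elements of $[c,c'-1]\setminus A$
and of $[c,c'-1]\setminus\overline B$. If $c'=c$ there are none. If $c'>c$
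there are fewer than $c'-c$, by condition 3.\ of Definition~\ref{DefBal} with
$v=c'-1$. The same holds at the corners $a$ and $b$.

Now suppose $\alpha_c=0$, that is, $c'>c$. Then
\[ e'>e-(a'-a)-(b'-b)-(c'-c), \]
and so $a'+b'+c'+e'>a+b+c+e=n$. This contradicts
Proposition~\ref{ProCount}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEKS} C.~Berkesch Zamaere, D.~Erman, M.~Kummini and S.~V~Sam,
\emph{Tensor complexes: multilinear free resolutions constructed from higher
tensors}, J. Eur. Math. Soc. \textbf{15} (2013), 2257--2295.

\bibitem{BS} M.~Boij and J.~S\"oderberg, \emph{Graded Betti numbers of
Cohen--Macaulay modules and the multiplicity conjecture}, J. Lond. Math. Soc.
(2) \textbf{78} (2008), 85--106.

\bibitem{BH} W.~Bruns and T.~Hibi, \emph{Stanley--Reisner rings with pure
resolutions}, Comm. Algebra \textbf{23} (1995), 1201--1217.

\bibitem{CK} D.~Carey and M.~Katzman, \emph{Stanley--Reisner ideals with pure
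resolutions}, arXiv:2409.05481.

\bibitem{DKR} J.~P.~D'Angelo, \v{S}.~Kos and E.~Riehl, \emph{A sharp bound for
the degree of proper monomial mappings between balls}, J. Geom. Anal.
\textbf{13} (2003), 581--593.

\bibitem{EFW} D.~Eisenbud, G.~Fl{\o}ystad and J.~Weyman, \emph{The existence
of equivariant pure free resolutions}, Ann. Inst. Fourier \textbf{61} (2011),
905--926.

\bibitem{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded
modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22}
(2009), 859--888.

\bibitem{F1} G.~Fl{\o}ystad, \emph{Triplets of pure free squarefree
complexes}, arXiv:1207.2071.

\bibitem{F2} G.~Fl{\o}ystad, \emph{Zipping Tate resolutions and exterior
coalgebras}, arXiv:1212.3675.

\bibitem{GK} I.~Garc\'ia-Marco and P.~Koiran, \emph{Lower bounds by Birkhoff
interpolation}, arXiv:1507.02015.

\bibitem{Mi} E.~Miller, \emph{The Alexander duality functors and local duality
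with monomial support}, J. Algebra \textbf{231} (2000), 180--234.

\bibitem{Po} G.~P\'olya, \emph{Bemerkung zur Interpolation und zur
N\"aherungstheorie der Balkenbiegung}, Z. Angew. Math. Mech. \textbf{11}
(1931), 445--449.

\bibitem{Ro} T.~R\"omer, \emph{Generalized Alexander duality and
applications}, Osaka J. Math. \textbf{38} (2001), 469--485.

\bibitem{Y1} K.~Yanagawa, \emph{Alexander duality for Stanley--Reisner rings
and squarefree $\NN^n$-graded modules}, J. Algebra \textbf{225} (2000),
630--645.

\bibitem{Y2} K.~Yanagawa, \emph{Derived category of squarefree modules and
local cohomology with monomial ideal support}, J. Math. Soc. Japan \textbf{56}
(2004), 289--308.

\end{thebibliography}

\end{document}
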